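# Beyond chains of loops: which graphs have general transmission?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the twice-marked metric graphs on which every divisor is submodular, answering a question of Pflueger for metric graphs. For every $k$, we determine which twice-marked graphs admit edge lengths with $k$-general transmission. They include 2-connected graphs of every genus. In particular, on any ladder with rationally independent edge lengths, all Brill–Noether loci have the expected dimension. The main tool is a Demazure product formula for transmission permutations that requires no cut vertices.

## 1. Introduction

Let $(\Gamma,v,w)$ be a connected metric graph of genus $g$ with marked points $v\neq w$. Write $r$ for the Baker–Norine rank, $h=r+1$, and $K$ for the canonical divisor. Paths and cycles are simple. Throughout, $k=0$ or $k\ge2$, and congruence modulo $0$ means equality.

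We recall the definitions of [P1]. Put
$$\Delta(D)=r(D)-r(D-v)-r(D-w)+r(D-v-w).$$
A divisor $D$ is *submodular* if $\Delta(D+av-bw)\ge0$ for all $a,b\in\mathbb Z$. Equivalently, there is a permutation $\tau_D$ of $\mathbb Z$ with
$$s_D(a,b):=h(D+(a-1)v-bw)=\#\{n\ge b:\tau_D(n)<a\}.$$
In that case $\tau_D(b)=a$ exactly when $\Delta(D+av-bw)=1$.

For $k\geq 2$, the group $\widetilde\Sigma_k$ consists of the permutations with $\tau(n+k)=\tau(n)+k$. The group $\widetilde\Sigma_0$ consists of those with finitely many inversions. The number of inversions up to translation by $k$ is $\operatorname{inv}_k\tau$. The graph has *$k$-general transmission* if every $D$ is submodular, with $\tau_D\in\widetilde\Sigma_k$ and $\operatorname{inv}_k\tau_D\le g$. This implies Brill–Noether generality for $k=0$ and Hurwitz–Brill–Noether generality for $k\ge2$ [P1, Theorems B and C].

### Previous results

Pflueger [P1, Theorem A] proved that vertex gluing preserves $k$-general transmission, and that a loop has it exactly when its torsion order is $k$. This recovers the generality of chains of loops, due to Cools–Draisma–Payne–Robeva [CDPR] and Cook-Powell–Jensen [CPJ]. He asked for further examples, and for a classification of the graphs on which all divisors are submodular [P1, Question 6.4].

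The strongest later results I know are those of Pflueger and Solomon [PS], who study finite banana graphs. They show that evenly marked theta graphs have $k$-general transmission, and that bananas of genus at least 3 never do for $k\ge3$. Mascuch and Teixidor i Bigas [MT] show that generic chains of genus 2 bananas have the generic gonality. To my knowledge, for $k\ne2$ no graph with $k$-general transmission and a block of genus at least 3 was known.

For unmarked graphs, emptiness of $W^r_d$ for negative Brill–Noether number is an open condition [LPP, Len], so it persists under small deformations of a generic chain of loops. It is not a dense condition [J], and $W^r_d$ can have excess dimension on open sets of metric graphs [LPP].

### New results

A *gadget* is one of the following two graphs.

- A *rung* is one edge. Its two ends serve both as left terminals and as right terminals.
- A *square* is a copy of $K_{2,2}$. Its two vertex classes are its left and its right terminals.

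A *crossed ladder* is built from a sequence of gadgets. Join $v$ to both left terminals of the first gadget. Join the right terminals of each gadget to the left terminals of the next by two disjoint edges. Join both right terminals of the last gadget to $w$. If there are no gadgets, join $v$ to $w$ by two edges. We call these pairs of joining edges *rail pairs*. A *ladder* is a crossed ladder without squares.

Crossed ladders are 2-connected. No gadget gives a loop, one rung gives a theta graph, and one square gives $K_4$ marked on two opposite edges. A *banana* consists of at least three edges from $v$ to $w$. A *chain* is an iterated vertex gluing.

**Theorem 1.** The following are equivalent.

1. Every divisor on $(\Gamma,v,w)$ is submodular.
2. Every $v$–$w$ path meets every cycle in at least two points.
3. Apart from attached trees, $\Gamma$ is a chain of segments, bananas and crossed ladders.

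In particular, condition 1 does not depend on the edge lengths.

**Theorem 2.**

(a) A vertex gluing of two metric graphs has $k$-general transmission if and only if both pieces do.

(b) A twice-marked graph admits edge lengths with $k$-general transmission if and only if, apart from attached trees, it is a chain of segments and crossed ladders, with no squares if $k=2$. For $k\ge2$ the lengths can be taken integral, and subdivision then gives finite graphs with $k$-general transmission.

(c) For $k\in\{2,3\}$, a metric graph has $k$-general transmission if and only if it has the shape in (b) and $kv\sim kw$.

Call a ladder *$0$-generic* if its edge lengths $\ell(e)$ are linearly independent over $\mathbb Q$. For $k\ge2$, call it *$k$-generic* if the following hold.

- The electrical current $J$ of total size $k$ from $v$ to $w$, with resistances $\ell(e)$, is integral. Equivalently, $kv\sim kw$.
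- The two values of $J$ on each rail pair are coprime.
- The only rational linear relations among the lengths are Kirchhoff's relations $\sum_e J(e)z(e)\ell(e)=0$, with $z\in H_1(\Gamma,\mathbb Q)$.

For example, give the $i$th rail pair top length $(k-1)\lambda_i$ and bottom length $\lambda_i$, with the $\lambda_i$ and the rung lengths independent over $\mathbb Q$.

**Theorem 3.** A $k$-generic ladder has $k$-general transmission. For every $\tau\in\widetilde\Sigma_k$ with $\operatorname{inv}_k\tau\le g$, the set $\{[D]:\tau_D=\tau\}$ is nonempty and has Hausdorff dimension $g-\operatorname{inv}_k\tau$.

In particular, on a $0$-generic ladder, for $r\geq 0$ and $g-d+r>0$, the locus $W^r_d$ has dimension $\rho=g-(r+1)(g-d+r)$, and is empty exactly when $\rho<0$.

Theorem 3 imposes no inequalities on the lengths. Thus Brill–Noether general metrics are dense among all metrics on a ladder.

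Two questions remain outside these results. For $k\notin\{2,3\}$ we determine all admissible graphs but not all admissible lengths. Also, the necessity statements concern metric graphs, and finite graphs have further exceptions [PS].

### Standard facts

We use Riemann–Roch, the Abel–Jacobi theorem [MZ], and the invariance of ranks under contracting attached trees. We also use the following.

- A non-effective class of degree $g-1$ contains $\sum_p(\operatorname{outdeg}(p)-1)p$ for some acyclic orientation of some model [MZ, §7].
- Ranks can be computed by subtracting only vertices of a fixed loopless model [Luo].
- Ranks on a finite loopless graph equal ranks on the metric graph with unit lengths [HKN].
- On a vertex gluing, for arbitrary divisors [P1, Theorem 3.11],
$$s_{D_1+D_2}(a,b)=\min_c\,\big(s_{D_1}(a,c)+s_{D_2}(c,b)\big).\tag{1}$$
For permutations in $\widetilde\Sigma_k$, this operation is the Demazure product $\star$ [P1, Theorem 3.6].
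- If a word in simple reflections contains a reduced word for $\tau$ as a subword, its Demazure product is at least $\tau$ in Bruhat order [KM].

## 2. Minimal flows

In this section $\Gamma$ is arbitrary. A *flow* is an antisymmetric real function on the oriented edges of some model. We refine models freely. Put
$$\langle\varphi,\psi\rangle=\sum_e\ell(e)\varphi(e)\psi(e),\qquad \operatorname{div}\varphi(p)=\sum_{e\text{ leaving }p}\varphi(e).$$
Oriented paths and cycles are flows, and a path from $x$ to $y$ has divergence $x-y$. A *circulation* is a flow of divergence zero. Every linear functional on circulations equals $\langle\omega,\cdot\rangle$ for an integer-valued flow $\omega$: use suitable subintervals of the edges outside a spanning tree.

For a divisor $A$ of degree $g-1$, let $\Phi(A)$ be the set of flows with values in $\frac12+\mathbb Z$ and divergence $A-K/2$. It is a coset of $H_1(\Gamma,\mathbb Z)$. Let $M(A)$ be the set of its elements of least norm, which we call *minimal*. We often use the duality
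$$M(K-A)=-M(A).$$

The *cost* of a walk $W$ is $c_\varphi(W)=\ell(W)+2\langle\varphi,W\rangle$. A cycle of cost zero is *tight*. The next lemma is standard in the theory of minimum cost flows.

**Lemma 4.** A flow $\varphi\in\Phi(A)$ is minimal if and only if every cycle has nonnegative cost. In that case, $M(A+x-y)$ consists of the flows $\varphi+P+Z$, where $P$ is a cheapest path from $x$ to $y$ and $Z$ is a sum of tight cycles, edge-disjoint from each other and from $P$. Here $P$ is empty if $x=y$.

*Proof.* An integer flow $\psi$ of divergence $x-y$ is a sum $\sum W_t$ of one path and some cycles, no two of which traverse an edge in opposite directions. Then
$$\|\varphi+\psi\|^2-\|\varphi\|^2=\sum_t c_\varphi(W_t)+2\sum_{s<t}\langle W_s,W_t\rangle .$$
The last sum is nonnegative, and vanishes exactly when the $W_t$ are edge-disjoint. Both claims follow. ∎

For a minimal flow, all closed walks have nonnegative cost. Hence cheapest paths are cheapest walks, and their subpaths are cheapest. Also $|\langle\varphi,\gamma\rangle|\le\ell(\gamma)/2$ for every cycle $\gamma$.

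Adding the slope flow $df$ of a rational function does not change the cost of any cycle. So linearly equivalent divisors have corresponding minimal flows, with the same tight cycles.

The following is a form of the tropical Riemann theorem of [MZ].

**Lemma 5.** Let $\varphi\in M(A)$. Then $r(A)\ge0$ if and only if $\varphi$ has a tight cycle.

*Proof.* If $r(A)=-1$, we may assume that $A=K/2+\operatorname{div}(O/2)$ for an acyclic orientation $O$, viewed as a flow with values $\pm1$. Every cycle has positive cost for $O/2$. So $M(A)=\{O/2\}$ and there is no tight cycle.

Conversely, suppose that $A\ge0$ and that all cycles have positive cost. Choose $\lambda<1$ such that the modified cost $\lambda\ell(W)+2\langle\varphi,W\rangle$ is nonnegative on closed walks. For a vertex $x$, let $\pi(x)$ be the least modified cost of a walk from $x$ to a fixed vertex. At a vertex $x$ minimizing $\pi$, every edge directed into $x$ has nonnegative modified cost. Thus $\varphi\ge-\lambda/2$ on it, and so $\varphi\ge\frac12$. This gives $A(x)\le-1$, a contradiction. ∎

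## 3. Gates in a crossed ladder

In Sections 3 and 4, $\Gamma$ is a crossed ladder with arbitrary lengths. Its *gates* are its rail pairs, taken as open edges, and its squares, taken as closed subgraphs. There are $g$ gates, numbered $1,\dots,g$ from $v$ to $w$. Each separates $\Gamma$ into a *left* side containing $v$ and a *right* side containing $w$. We orient the edges of gates to the right.

A $v$–$w$ path uses an edge of every gate, and exactly one edge of every rail pair. A cycle uses both edges of a rail pair or neither, and a cycle using no rail pair is a square. So every cycle contains a gate, and shares an edge with every $v$–$w$ path. By Lemma 4,
$$\beta-\alpha\ \text{ is a }v\text{–}w\text{ path whenever }\alpha\in M(A),\ \beta\in M(A+v-w).\tag{2}$$

Gate $i$ is *blocked* for $A$ if some $\alpha\in M(A)$ has a tight cycle $\gamma$ containing gate $i$. Replacing $(\alpha,\gamma)$ by $(\alpha+\gamma,-\gamma)$ reverses the orientation of the cycle. By Lemma 4, a rail pair is blocked exactly when two members of $M(A)$ differ on it.

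For $D$ of degree $g-1$, put
$$D_n=D+n(v-w),\qquad N_i=N_i(D)=\{n\in\mathbb Z:\text{gate } i\text{ is blocked for }D_n\}.$$

**Lemma 6.** $N_i$ contains no two consecutive integers.

*Proof.* Suppose $(\alpha,\gamma)$ and $(\beta,\delta)$ block gate $i$ for $D_n$ and $D_{n+1}$. We may assume $\gamma=\delta$ on the gate. By (2), the flows $P=\beta-\alpha$, $P-\gamma$ and $P+\delta$ are all paths. On an edge of the gate used by $P$, one of the last two has value $\pm2$, which is impossible. ∎

Suppose a square $C$ is tight for a minimal flow. Then there is a function $\pi$ on $C$ such that the directed arc $C[x,z]$ costs $\pi(z)-\pi(x)$. Closing up a walk with $C[z,x]$ shows that
$$\text{every walk from }x\in C\text{ to }z\in C\text{ costs at least }\pi(z)-\pi(x).\tag{3}$$

**Lemma 7 (splicing).** Let $\varphi,\varphi'$ be minimal flows that agree on a square $C$ and to its left, with $C$ tight. Let $P$ be a cheapest $\varphi$-path from $v$ to $q$, and $P'$ a cheapest $\varphi'$-path from $v$ to $q'$, where neither $q$ nor $q'$ is left of $C$. Then some cheapest $\varphi'$-path from $v$ to $q'$ agrees with $P$ left of $C$ and, if $q'=w$, with $P'$ right of $C$.

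*Proof.* Let $x,x'$ be the first points of $P,P'$ on $C$, and let $z'$ be the last point of $P'$ on $C$. Since $P[v,x]$ is cheapest,
$$c(P[v,x])\le c(P'[v,x'])+\pi(x)-\pi(x').$$
Together with (3), this shows that $P[v,x]+C[x,z']+P'[z',q']$ costs no more than $P'$. ∎

Write $L_i(A,A')$ for the statement that every member of $M(A)$ agrees with some member of $M(A')$ on gate $i$ and to its left. Define $R_i(A,A')$ in the same way with "right". The statements $L_0$ and $R_{g+1}$ are vacuous. Clearly $L_i$ implies $L_{i-1}$, and $R_i$ implies $R_{i+1}$.

We will use the following *swap*. Suppose two minimal flows have the same divergence left of a rail pair, and the same values at the left ends of its two edges. Exchanging their parts left of the pair preserves both divergences and the sum of the squared norms. So both new flows are minimal.

The next lemma says that a blocked gate behaves like a cut vertex.

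**Lemma 8 (screening).** Suppose that $L_i(A,A')$ holds and that gate $i$ is blocked for $A$. Then it is blocked for $A'$. Moreover, if $\varepsilon=\pm1$ and neither $q$ nor $q'$ is left of gate $i$, then
$$L_{i-1}\big(A+\varepsilon(v-q),\ A'+\varepsilon(v-q')\big).$$
The mirror statement, with $R_i$, $R_{i+1}$, "right" and $w$, also holds.

*Proof.* By duality we may take $\varepsilon=1$. Let $\psi\in M(A+v-q)$.

Suppose the gate is a rail pair. Take $\varphi_1,\varphi_2\in M(A)$ that differ on it. Their partners in $M(A')$ also differ on it, so it is blocked for $A'$. By Lemma 4, at the left ends of the two edges each $\psi-\varphi_s$ equals $(1,0)$ or $(0,1)$. The two values are distinct, so there
$$\psi=\tfrac12\big(\varphi_1+\varphi_2+(1,1)\big).$$
The same formula holds for every $\psi'\in M(A'+v-q')$. A swap now gives a partner for $\psi$.

Suppose the gate is a square $C$, tight for $\varphi\in M(A)$. Then $C$ is tight for a partner $\varphi'\in M(A')$. Write $\psi=\varphi+P+Z$ as in Lemma 4. The path $P$ uses an edge of each earlier gate, so $Z$ vanishes left of $C$. Lemma 7 gives a cheapest $\varphi'$-path $P''$ from $v$ to $q'$ that agrees with $P$ left of $C$. Then $\varphi'+P''$ is a partner for $\psi$. ∎

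**Lemma 9.** Let $p$ be a vertex of the crossed ladder, and put $H_n=D_n+p-w=D_{n+1}+p-v$. If $i<j$, $n\in N_i$ and $n+1\in N_j$, then $L_i(D_n,H_n)$ or $R_j(D_{n+1},H_n)$ holds.

*Proof.* If $p$ is not left of gate $j$, apply Lemma 8 with $A=A'=D_{n+1}$, $\varepsilon=-1$, $q=w$, $q'=p$. It gives $L_{j-1}(D_n,H_n)$. Symmetrically, if $p$ is not right of gate $i$, we get $R_{i+1}(D_{n+1},H_n)$.

Otherwise $p$ lies in a gadget whose adjacent rail pairs $i'<j'$ satisfy $i\le i'$ and $j'\le j$. Suppose both conclusions fail. By the swap, some $\alpha\in M(D_n)$ agrees with no member of $M(H_n)$ on gate $i'$. Likewise some $\beta\in M(D_{n+1})$ agrees with none on gate $j'$.

Fix $\eta\in M(H_n)$. By Lemma 4,
$$\alpha=\eta+Q+Z,\qquad \beta=\eta+Q'+Z',$$
where $Q$ and $Q'$ are cheapest paths to $p$ from $w$ and $v$ respectively. Since $\eta+Z$ and $\eta+Z'$ lie in $M(H_n)$, the path $Q$ meets gate $i'$ and $Q'$ meets gate $j'$. Therefore:

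- $Q$ crosses gate $j'$ leftwards by an edge $e'$, and then crosses gate $i'$ in both directions;
- $Q'$ crosses gate $i'$ rightwards by an edge $e$, and then crosses gate $j'$ in both directions.

Let $d(x)$ be the least $\eta$-cost from $x$ to $p$. Call an oriented edge $x\to y$ *geodesic* if it costs $d(x)-d(y)$. All edges of $Q$ and $Q'$ are geodesic. An edge and its reverse have positive total cost, so they are not both geodesic. Hence $Q$ traverses $e$ after $e'$, and $Q'$ traverses $e'$ after $e$, in the same directions as above.

So $e$ lies on a directed cycle $\gamma$ of geodesic edges, and $\gamma$ is tight. On gate $i'$ we have $\gamma=Q$ and $Z=0$. Thus $\eta+\gamma\in M(H_n)$ agrees with $\alpha$ there, a contradiction. ∎

## 4. The rank formula

Put $\Psi(E)=h(E)+h(K-E)$. By Riemann–Roch, $\Psi$ changes by $\pm1$ when a point is added to $E$. For a set $N$ without consecutive integers, let $\sigma(N)$ be the permutation exchanging $n-1$ and $n$ for every $n\in N$.

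**Theorem 10.** Let $D$ have degree $g-1$ on a crossed ladder. For all $a,b\in\mathbb Z$,
$$\Psi(D+av-bw)=\min\Big\{\sum_{i=0}^g|m_{i+1}-m_i| :\ m_0=a,\ m_{g+1}=b,\ m_i\in\mathbb Z\setminus N_i\ (1\le i\le g)\Big\}.\tag{4}$$
Define $\tau_0=\mathrm{id}$ and, recursively,
$$N_i^+=\{n\in N_i:\tau_{i-1}(n-1)<\tau_{i-1}(n)\},\qquad \tau_i=\tau_{i-1}\,\sigma(N_i^+).$$
Then $D+v$ is submodular and $\tau_{D+v}=\tau_g$.

The recursion is the Demazure rule, so the conclusion reads
$$\tau_{D+v}=\sigma(N_1)\star\cdots\star\sigma(N_g).$$
In the proof, $\kappa$ denotes the right side of (4).

### Step 1: the upper bound

Let $\kappa_i(m)$ be the least total variation of a sequence $m,m_{i+1},\dots,m_g,b$ with $m_t\notin N_t$. Thus $\kappa=\kappa_0(a)$. If $j>i$ and $m\in N_j$, an optimal sequence has $m_j\ne m$. Taking $\varepsilon$ to be the sign of $m_j-m$ gives
$$\kappa_i(m)\ge1+\kappa_j(m+\varepsilon).\tag{5}$$

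We maintain integers $i,m,s$, a divisor $A=D+av-mw+X$ in which $X$ is a signed sum of $s$ points, and a flow $\varphi\in M(A)$. They satisfy:

- no $\varphi$-tight cycle contains a gate numbered at most $i$;
- $R_{i+1}(A,D_m)$ holds;
- $s+\kappa_i(m)\le\kappa$.

Start with $i=s=0$ and $m=a$. If $\varphi$ has no tight cycle, then $\Psi(A)=0$ by Lemma 5, and
$$\Psi(D+av-bw)\le s+|m-b|\le\kappa,$$
as required.

Otherwise let $j>i$ be the least gate contained in a $\varphi$-tight cycle. By Lemma 8, $m\in N_j$. Choose $\varepsilon$ as in (5). By duality we may assume $\varepsilon=1$.

Let $P$ be a cheapest $v$–$w$ path for $\varphi$, let $e$ be its last edge in gate $j$, and let $p$ be an interior point of $e$. Put $\varphi_p=\varphi+P[p,w]$, which is minimal by Lemma 4. Replace
$$(i,m,s,A,\varphi)\quad\text{by}\quad(j,\ m+1,\ s+1,\ A+p-w,\ \varphi_p).$$
The second condition is preserved by the mirror form of Lemma 8, with sign $-1$, $q=p$ and $q'=v$. The third is preserved by (5).

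For the first condition, note that the $\varphi_p$-cost of a cycle through $e$ is a nonconstant affine function of $p\in e$. It is nonnegative, and therefore positive at interior points. So every $\varphi_p$-tight cycle $\delta$ avoids $e$, and does not contain gate $j$.

Suppose such a $\delta$ contains an earlier gate. By the choice of $j$, it is not $\varphi$-tight, so it shares an edge with $P[p,w]$. This forces gate $j$ to be a square $C$, and $\delta$ to contain gates $j-1$ and $j+1$.

Let $z$ be the end of $e$ along $P$. Both $\delta$ and $C$ are tight for the minimal flow $\varphi_z=\varphi+P[z,w]$. The part $\lambda$ of $\delta$ left of $C$ runs from some $x\in C$ to some $y\in C$. Applying (3) to $\lambda$ and to the rest of $\delta$ shows that $\lambda$ costs exactly $\pi(y)-\pi(x)$. So $\lambda+C[y,x]$ is tight for $\varphi_z$, which equals $\varphi$ on this cycle. The cycle contains gate $j-1$, contradicting the choice of $j$.

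Since $i$ increases at each step, the process terminates.

### Step 2: tableaux give lower bounds

The following notion is modelled on the tableaux of [CDPR, P0]. For $x,y\ge1$, an *$(x,y)$-tableau for $(D,a)$* is a map
$$T:\{1,\dots,x\}\times\{1,\dots,y\}\to\{1,\dots,g\}$$
that is strictly increasing in each variable and satisfies $a+s-t\in N_{T(s,t)}$.

**Claim.** If such a tableau exists and $b=a+x-y$, then $\Psi(D+av-bw)\ge x+y$.

By Riemann–Roch, the conclusion is equivalent to $h(K-D-av+bw)\ge x$. We use induction on $x+y$. The case $x=y=1$ is Lemma 5. The transpose of $T$ is a tableau for $(K-D,-a)$, so we may assume $x\ge2$.

Fix a vertex $p$, and let $H=D+p-w$. For $s\le x-1$, $t\le y$ and $n=a+s-t$, put
$$T'(s,t)=\begin{cases}T(s,t)&\text{if }L_{T(s,t)}(D_n,H_n)\text{ holds},\\ T(s+1,t)&\text{otherwise.}\end{cases}$$
Lemma 9 and the first assertion of Lemma 8 give $n\in N_{T'(s,t)}(H)$.

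We have $T'(s,t)\le T(s+1,t)\le T'(s+1,t)$. The outer terms are distinct by Lemma 6 applied to $H$. So $T'$ increases strictly in $s$.

If the box $(s,t+1)$ falls in the second case, then
$$T'(s,t+1)=T(s+1,t+1)>T(s+1,t)\ge T'(s,t).$$
If it falls in the first case, put $j=T(s,t+1)$. Then $L_j(D_{n-1},H_{n-1})$ holds and $n-1\in N_j$. Lemma 8 with $q=q'=w$ gives $L_{j-1}(D_n,H_n)$. So $(s,t)$ also falls in the first case, and again $T'(s,t)<T'(s,t+1)$.

Thus $T'$ is an $(x-1,y)$-tableau for $(H,a)$. By induction,
$$h(K-D-av+bw-p)\ge x-1\ge1$$
for every vertex $p$. The vertices are rank-determining, so the claim follows.

### Step 3: constructing a tableau

Fix $a$. Let $f_i(m)$ be the least total variation of a sequence $a,m_1,\dots,m_i,m$ with $m_t\notin N_t$. Then $f_0(m)=|m-a|$, $f_i(m)\equiv m-a\pmod 2$, and $|f_i(m+1)-f_i(m)|=1$. By Lemma 6,
$$f_i(m)=\begin{cases}f_{i-1}(m)+2&\text{if }m\in N_i\text{ and }m\text{ is a local minimum of }f_{i-1},\\ f_{i-1}(m)&\text{otherwise.}\end{cases}\tag{6}$$

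Write $\kappa=f_g(b)=x+y$ with $x-y=b-a$. If $x$ or $y$ is zero, Riemann–Roch gives $\Psi(D+av-bw)\ge|a-b|=\kappa$.

Otherwise, for $1\le s\le x$ and $1\le t\le y$ we have
$$f_0(a+s-t)<s+t\le f_g(a+s-t).$$
Let $T(s,t)$ be the first $i$ with $f_i(a+s-t)\ge s+t$. For this $i$, (6) gives $a+s-t\in N_i$ and $f_{i-1}(a+s-t\pm1)=s+t-1$. So $T$ is a tableau, and Steps 1 and 2 prove (4).

### Step 4: the permutation

We show by induction on $i$ that
$$f_i(b)=2\,\#\{n\ge b:\tau_i(n)<a\}-(a-b).$$
This is clear for $i=0$. Given the formula for $i-1$, the integer $b$ is a local minimum of $f_{i-1}$ exactly when $\tau_{i-1}(b-1)<a\le\tau_{i-1}(b)$. Multiplication by $\sigma(N_i^+)$ raises the count by one exactly when this holds and $b\in N_i$, and otherwise leaves it unchanged. This matches (6).

By (4) and Riemann–Roch, $h(D+av-bw)=\#\{n\ge b:\tau_g(n)<a\}$. This proves Theorem 10. ∎

## 5. Proof of Theorem 1

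**1 ⇒ 2.** Suppose a $v$–$w$ path $P$ meets a cycle $\gamma$ in at most one point. Put $\theta=-(\gamma+P)/2$. Both $\theta$ and $\theta+P$ are bounded by $\frac12$ and vanish outside $\gamma\cup P$. The only cycles in $\gamma\cup P$ are $\pm\gamma$. So for both flows, $\gamma$ has cost zero and every other oriented cycle has positive cost.

This remains true after adding a small circulation $\xi$ orthogonal to $\gamma$. Choose a flow $\varphi$ with values in $\frac12+\mathbb Z$ that has the same pairings with circulations as $\theta+\xi$. Put $A=K/2+\operatorname{div}\varphi$. By Lemmas 4 and 5, the classes of $A$ and $A+v-w$ are both effective. By the Abel–Jacobi theorem, the classes $[A]$ obtained as $\xi$ varies form a set of dimension $g-1$.

If $\Delta(A+v)\ge0$, then $r(A-w)\ge0$ or $r(A+v)\ge1$. So $A-w$ or $K-A-v$ is an effective class of degree $g-2$. Such $[A]$ form a set of dimension at most $g-2$, which is empty if $g=1$. Hence $\Delta(A+v)<0$ for some $A$.

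**2 ⇒ 3.** Choose a loopless model having $v,w$ as vertices. The blocks traversed by $v$–$w$ paths form a chain. Any other block meets such a path in at most one point, so it has no cycle. Each block of the chain satisfies condition 2 with respect to its own two terminals. We may therefore assume that $\Gamma$ is 2-connected.

Choose internally disjoint $v$–$w$ paths $P,Q$. A component $U$ of $\Gamma\setminus(P\cup Q)$ contains no cycle, so it is an open tree with at least two ends. Suppose two ends attach to $Q$, at $y$ and $y'$. Together with $Q[y,y']$ they give a cycle, which meets $P$ twice only if $\{y,y'\}=\{v,w\}$. The same holds with $P$ and $Q$ exchanged. Hence $U$ has exactly two ends. It is either an edge from $v$ to $w$, or a *chord* from the interior of $P$ to the interior of $Q$.

Both kinds cannot occur, since a chord and the initial parts of $P,Q$ form a cycle meeting an extra $v$–$w$ edge only at $v$. So either $\Gamma$ is a banana or all components are chords. Assume the latter.

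Two chords cannot share an end on $P$, because with part of $Q$ they would form a cycle meeting $P$ once. Likewise they cannot share an end on $Q$. Say that two chords *cross* if their ends occur in opposite orders on $P$ and $Q$.

A chord $xy$, with $x\in P$, cannot be crossed by two chords that are both later on $P$. Indeed, those two would lie on a cycle disjoint from $P[v,x]+xy+Q[y,w]$. Symmetrically, it cannot be crossed by two earlier chords. If it is crossed by an earlier and a later chord, then the earlier one is crossed by two later ones. So each chord crosses at most one other.

A chord with an end between those of two crossing chords would cross one of them. So crossing chords are consecutive on both paths, and they form a square. The other chords are rungs, and $\Gamma$ is a crossed ladder.

**3 ⇒ 1.** Segments are immediate. On a crossed ladder, every divisor is a twist of one covered by Theorem 10.

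If $\Delta(E)<0$, then $r(E)=r(E-v)=r(E-w)\ge0$. This is impossible on a banana, where $\{v,w\}$ is rank-determining.

Finally, submodularity of $D$ is the inequality
$$s_D(a,b)+s_D(a+1,b+1)\le s_D(a+1,b)+s_D(a,b+1).$$
Formula (1) preserves it. Indeed, take minimizing values $c,c'$ for the two terms on the right, and use $\min(c,c')$ and $\max(c,c')$ for the two terms on the left. ∎

## 6. General transmission on crossed ladders

Let $\Gamma$ again be a crossed ladder. Given $D$ of degree $g-1$, a cycle is *tight at level $n$* if it is tight for some member of $M(D_n)$. The *first gate* of a cycle is the least gate it contains.

Cycles with distinct first gates are linearly independent. To see this, consider a relation among them. The least rail pair that is the first gate of a cycle in the relation is used by no other cycle in it. So only squares can occur, and these are disjoint.

Similarly, a circulation is determined by its values on any choice of one edge $e_i$ from each gate $i$. These values are therefore coordinates on $H_1(\Gamma,\mathbb R)$.

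**Lemma 11.** If $n\in N_j^+$, then some cycle tight at level $n$ has first gate $j$.

*Proof.* Let $(\alpha,\gamma)$ block gate $j$ for $D_n$, and suppose $\gamma$ contains an earlier gate. Then gate $j$ is a rail pair, and $\gamma$ contains the preceding rail pair $i$. So $n\in N_i$, and $\tau_i(n-1)>\tau_i(n)$.

Since $n\in N_j^+$, we must have $i=j-2$, and gate $j-1$ is a square $C$ blocked at level $n-1$ or $n+1$. Negating all flows if necessary, assume that $C$ is tight for some $\beta\in M(D_{n-1})$.

Apply Lemma 7 to the cheapest $\beta$-paths $P=\alpha-\beta$ and $P'=\alpha+\gamma-\beta$. We obtain $\alpha''\in M(D_n)$ such that $\alpha''-\alpha$ vanishes left of $C$ and is nonzero on gate $j$. By Lemma 4, this difference contains the required tight cycle. ∎

Call $\Gamma$ *$k$-regular* if $kv\sim kw$ and the following holds for every $D$ of degree $g-1$:

> If cycles $\gamma_t$ are tight at levels $n_t$, and the pairs ($n_t \bmod k$, first gate of $\gamma_t$) are distinct, then the $\gamma_t$ are linearly independent.

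When $kv\sim kw$, the sets $N_i$ and $N_i^+$ are invariant under translation by $k$. If in addition each $N_i(D)$ always lies in one residue class, then $\Gamma$ is $k$-regular, because the first gates are then distinct.

**Proposition 12.** A $k$-regular crossed ladder satisfies the conclusions of Theorem 3.

*Proof.* Adding a multiple of $v$ to a divisor only shifts its permutation, so it suffices to treat degree $g$. By Theorem 10,
$$\operatorname{inv}_k\tau_{D+v}=\sum_i\#(N_i^+\bmod k).$$
Lemma 11 and regularity give this many independent tight cycles. So the sum is at most $g$, and $\Gamma$ has $k$-general transmission.

*Upper bound on dimension.* Fix $D^0$ of degree $g-1$ supported on vertices. For $\xi\in H_1(\Gamma,\mathbb R)$, choose an integer flow $\omega$ with $\omega+\xi$ orthogonal to all circulations. Put $D^\xi=D^0+\operatorname{div}\omega$. The map $\xi\mapsto[D^\xi]$ is the universal covering of $\operatorname{Pic}^{g-1}$. Moreover, $M(D^\xi_n)-\omega$ is the set of points of $\Phi(D^0_n)$ nearest to $\xi$.

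If $\gamma$ is tight at level $n$, then $\langle\varphi-\xi,\gamma\rangle=-\ell(\gamma)/2$ for some $\varphi$ in the countable set $\Phi(D^0_n)$. Hence the $\xi$ with $\operatorname{inv}_k\tau_{D^\xi+v}\ge l$ lie in countably many affine subspaces of dimension $g-l$.

*Existence.* Let $\tau$ have a reduced word $\sigma(n_1+k\mathbb Z)\cdots\sigma(n_l+k\mathbb Z)$ with $l\le g$. For $i\le l$, let $U_i^\pm$ be the set of $\xi$ having a nearest point $\varphi\in\Phi(D^0_{n_i})$ with $\pm\varphi(e_i)>0$. These two closed sets cover $H_1(\Gamma,\mathbb R)$. So the continuous function
$$\operatorname{dist}(\xi,U_i^-)-\operatorname{dist}(\xi,U_i^+)$$
vanishes exactly on $U_i^+\cap U_i^-$. Nearest points are at bounded distance from $\xi$, so this function has the sign of $\xi(e_i)$ when $|\xi(e_i)|$ is large. By the Poincaré–Miranda theorem, the $l$ functions have a common zero for any prescribed values of $\xi(e_{l+1}),\dots,\xi(e_g)$.

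At such a zero, some cycle through $e_i$ is tight at level $n_i$. Thus $n_i\in N_{j_i}$, where $j_i=i$ if gate $i$ is a rail pair and $|j_i-i|\le1$ if it is a square. In particular $j_1\le\dots\le j_l$. Letters with the same $j_i$ commute by Lemma 6, so they are distinct because the word is reduced.

Theorem 10 and the subword property now give $\tau_{D^\xi+v}\ge\tau$. (For $k=0$, first replace each $N_i$ by a finite subset containing $N_i^+$ and the relevant letters. This does not change the product.)

So the set of $\xi$ with $\tau_{D^\xi+v}\ge\tau$ projects onto $\mathbb R^{g-l}$. The part where the inequality is strict has dimension at most $g-l-1$, and is empty if $l=g$. The set where equality holds is therefore nonempty of dimension $g-l$.

*The loci $W^r_d$.* Let $k=0$. Every class in $W^r_d$ has at least $(r+1)(g-d+r)$ inversions [P1, Lemma 4.1], which gives the upper bound. For the lower bound, let $\tau$ move the block $\{0,\dots,r\}$ past the preceding $g-d+r$ integers. It has exactly $(r+1)(g-d+r)$ inversions, and $\tau_E=\tau$ implies $r(E+(d-g)v)=r$. ∎

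### A relation among the edge lengths

Let $\gamma_1,\dots,\gamma_s$ be a minimal dependent family, with $\gamma_t$ tight for $\varphi_t\in M(D_{n_t})$. Write its relation as $\sum c_t\gamma_t=0$, with nonzero integers $c_t$ having no common factor. Put $\mu_t=\varphi_t+\gamma_t/2$, so that tightness says $\langle\mu_t,\gamma_t\rangle=0$. Each $\mu_t-\mu_1$ is rational and constant on every edge of the crossed ladder. We obtain the rational relation
$$\sum_e u(e)\ell(e)=0,\qquad u(e)=\sum_t c_t\,\gamma_t(e)\,(\mu_t-\mu_1)(e).\tag{7}$$

**Proof of Theorem 3.** By Proposition 12, it suffices to show that a $k$-generic ladder is $k$-regular. Suppose not, and take a minimal dependent family as above whose pairs (level modulo $k$, first gate) are distinct.

A cycle in a ladder contains an interval $i,\dots,j$ of gates. Up to sign, it is the sum of the corresponding face cycles. Represent it by an edge joining $i-1$ to $j$ on the vertex set $\{0,\dots,g\}$. Minimal dependent families then correspond to circuits, possibly consisting of two parallel edges.

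The least vertex $i-1$ of our circuit lies on exactly two of its edges. So exactly two cycles of the family, say $\gamma_1$ and $\gamma_2$, contain gate $i$, and it is the first gate of both. On this gate,
$$u(e)=c_2\gamma_2(e)(\mu_2-\mu_1)(e),$$
and $\mu_2-\mu_1$ is a pair of integers with sum $n_2-n_1$.

If $k=0$, genericity gives $u=0$, so $n_1=n_2$. If $k\ge2$, genericity gives $u(e)=J(e)z(e)$ for a circulation $z$. Then $\mu_2-\mu_1$ is proportional to $J$ on the gate. By coprimality it is an integer multiple of $J$ there, so $k\mid n_2-n_1$. Either conclusion contradicts the distinctness of the pairs. ∎

### Ladders with squares

Let $\Lambda$ be the total length of all gadgets.

**Lemma 13.** Suppose $n,n+d\in N_i$ with $d\ge1$.

(a) If gate $i$ is a rail pair with lengths $\ell_1,\ell_2$, then $|a\ell_1-b\ell_2|\le(d+1)\Lambda$ for some integers $a,b\ge0$ with $a+b=d$.

(b) If gate $i$ is a square $C$, then $\langle\zeta,C\rangle=0$ for some integer flow $\zeta$ on $C$ whose four rightward values lie in $[-d,d]$ and sum to $d$.

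*Proof.* Choose $(\alpha,\gamma)$ and $(\beta,\delta)$ blocking the gate for $D_n$ and $D_{n+d}$, with $\gamma=\delta$ on the gate. By (2), a member of $M(D_{n+d})$ minus a member of $M(D_n)$ is a sum of $d$ paths from $v$ to $w$. For (b), take $\zeta=\beta-\alpha$.

For (a), arrange that $\gamma=(1,-1)$ on the gate, and let $\beta-\alpha=(a,b)$ there. Let $c$ be a cycle that equals $\gamma$ on the gate and otherwise uses only gadget edges. Minimality gives
$$\langle\beta+\delta-\alpha,c\rangle\le\ell(c),\qquad\langle\alpha+\gamma-\beta,c\rangle\le\ell(c).$$
The gate contributes $\ell_1+\ell_2\pm(a\ell_1-b\ell_2)$ to the two left sides, and the remaining edges contribute at least $-d\Lambda$. Since $\ell(c)\le\ell_1+\ell_2+\Lambda$, the claim follows. ∎

**Proposition 14.** Every crossed ladder, without squares if $k=2$, admits $k$-regular edge lengths. For $k\ge2$ they can be taken integral.

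*Proof for $k\ge2$.* We build an integer flow $J$ from left to right, with values $1$ and $k-1$ on each rail pair. Give each rung flow $0$ and length $1$. In a square, let $x$ be the left terminal receiving $k-1$, let $y$ be the other left terminal, and let $x',y'$ be the right terminals. For a large integer $N$, use the following values.

| edge | $xx'$ | $yy'$ | $xy'$ | $yx'$ |
|---|---|---|---|---|
| $J$ | $1$ | $1$ | $k-2$ | $0$ |
| length | $k-2$ | $(k-2)N$ | $N+1$ | $N^2$ |

Then $\langle J,C\rangle=0$. For an integer flow $\zeta$ on $C$ bounded by $k$, the number $\langle\zeta,C\rangle$ is a polynomial in $N$ with bounded integer coefficients. For large $N$ it vanishes only if all coefficients do, and then $\zeta$ is an integer multiple of $J$. By Lemma 13(b), no square is blocked at two levels differing by $d$ with $0<d<k$.

In rail pair $i$, give the edge with flow $k-1$ a large integer length $U$, and the edge with flow $1$ the length $(k-1)U+t_i$. Choose the integer $t_i$, independently of $U$, so that $J$ is orthogonal to a cycle through this pair and the adjacent gadgets. These cycles and the squares span $H_1$. So $J$ is the slope flow of a rational function, and $kv\sim kw$.

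For integers $a,b\ge0$ with $0<a+b<k$, we have $a(k-1)\ne b$. Hence, for large $U$,
$$|a((k-1)U+t_i)-bU|\ge U-k|t_i|>k\Lambda.$$
By Lemma 13 and periodicity, every $N_i$ lies in one residue class modulo $k$. So $\Gamma$ is $k$-regular.

*Proof for $k=0$.* Take lengths that are independent over $\mathbb Q$. We first show that the levels in a minimal dependent family of tight cycles differ by at most a constant $B$ that does not depend on the lengths.

Let $I$ be the unit electrical current from $v$ to $w$. In the notation of (7), the circulation
$$\xi_t=\varphi_t-\varphi_1-(n_t-n_1)I$$
satisfies $\langle\xi_t,\gamma\rangle\le\ell(\gamma)$ for every cycle $\gamma$. Write it as a positive combination of at most $g$ cycles, each following its direction. The inequality shows that each coefficient is at most 1, so $|\xi_t(e)|\le g$. Consequently
$$|(\mu_t-\mu_1)(e)-(n_t-n_1)I(e)|\le g+1.$$

Independence of the lengths gives $u=0$ in (7). So the circulation $z=\sum_t c_t(n_t-n_1)\gamma_t$ satisfies
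$$|I(e)z(e)|\le(g+1)\sum_t|c_t|.$$
Each gate has an edge $e_i$ with $I(e_i)\ge\frac14$, and the values $z(e_i)$ determine $z$. The graph has only finitely many minimal dependent families of cycles and finitely many choices of the $e_i$. So $z$ is bounded independently of the lengths. Since $\gamma_2,\dots,\gamma_s$ are independent, the differences $n_t-n_1$ are bounded too. This gives $B$.

Now choose rationally independent lengths such that each rail pair satisfies $\ell_2>(B+1)\Lambda$ and $\ell_1>(B+1)\ell_2$. By Lemma 13, no gate is blocked at two distinct levels differing by at most $B$. Any minimal dependent family has two members with the same first gate, and these must then have the same level. So $\Gamma$ is $0$-regular. ∎

## 7. Proof of Theorem 2

**(a)** The "if" direction is [P1, Theorem A]. The converse has an analogue for algebraic curves in [P2]. Suppose that the gluing of $\Gamma_1$ and $\Gamma_2$, of genera $g_1$ and $g_2$, has $k$-general transmission.

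Countably many translates of the effective locus cannot cover $\operatorname{Pic}^{g_2-1}(\Gamma_2)$. So there is a divisor $E$ of degree $g_2-1$ such that no $E+n(v_2-w_2)$ has an effective class. Then $\tau_{E+v_2}=\mathrm{id}$. By (1), every divisor on $\Gamma_1$ is submodular with permutation in $\widetilde\Sigma_k$. The same holds on $\Gamma_2$.

Let $\alpha=\tau_{D_1}$ with $\deg D_1=g_1$. Choose $c$ such that $\alpha(c)<\alpha(n)$ for all $n>c$. Put $D_2=(c+g_2)w_2-cv_2$ and $\beta=\tau_{D_2}$. Since $\Delta(0)=1$, we have $\beta(c+g_2)=c$.

Write $\sigma_m$ for the simple reflection of $\widetilde\Sigma_k$ exchanging $m$ and $m+1$. Following the value $c$ through a reduced word for $\beta$ shows that the word contains $\sigma_c\sigma_{c+1}\cdots\sigma_{c+g_2-1}$ as a subword. Multiply $\alpha$ on the right by these letters in turn. Each step moves the value $\alpha(c)$ past a larger value, and so adds an inversion class. By the subword property,
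$$\operatorname{inv}_k\alpha+g_2\le\operatorname{inv}_k(\alpha\star\beta)\le g_1+g_2.$$
So $\Gamma_1$ has $k$-general transmission. Exchanging the two marks replaces $\tau$ by $n\mapsto-\tau^{-1}(-n)$, which preserves $\widetilde\Sigma_k$ and $\operatorname{inv}_k$. Hence the same holds for $\Gamma_2$.

**(b)** Sufficiency follows from Propositions 12 and 14 and part (a). The statement about finite graphs then follows from [HKN].

For necessity, Theorem 1 and part (a) leave only two things to exclude: bananas, and squares when $k=2$.

On a banana of genus $g\ge2$ there are too many inversions, as observed for finite bananas in [PS]. Indeed, $r(v+w)=1$ and $K=(g-1)(v+w)$. Clifford's inequality and Riemann–Roch give, for $0\le j\le g$,
$$r(jv+jw)=j,\qquad r((j-1)v+jw)=r(jv+(j-1)w)=j-1.$$
So $\Delta(jv+jw)=1$, and the permutation of the zero divisor sends $-j$ to $j$. If this permutation lies in $\widetilde\Sigma_k$, these $g+1$ positions are distinct modulo $k$. It then has at least $\binom{g+1}2>g$ inversion classes.

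If a crossed ladder has 2-general transmission, then $r(2v)\ge1$ by [P1, Theorem C]. A crossed ladder containing a square has a $K_4$ minor, so its treewidth is at least 3. The divisorial gonality of a metric graph is at least its treewidth [DG], so there can be no square.

**(c)** Necessity follows from (b) and [P1, Theorem C]. Conversely, $kv\sim kw$ on a chain implies the same relation on each block, by restricting the rational function. For $k\le3$, a $k$-periodic set without consecutive integers lies in one residue class. By Lemma 6, each crossed ladder in the chain is therefore $k$-regular. Now apply Proposition 12 and part (a). ∎
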